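# The first magic angle of the Bistritzer–MacDonald Hamiltonian exists for every tunnelling ratio in [0,1]

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bistritzer–MacDonald Hamiltonian has a magic angle for every ratio $w_{AA}/w_{AB}\in[0,1]$. This includes the ratio $1$ used by Bistritzer and MacDonald and the ratios near $0.7$–$0.8$ used for relaxed samples. Existence was previously known at ratio $0$ and, under a numerically checked hypothesis, for ratios in an unspecified neighbourhood of $0$. We also prove that hypothesis at the first magic angle. For general potentials, we show that the simple Dirac cone fails exactly on the real zero set of one entire function.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$ and $D_{\bar z}=-i\partial_{\bar z}$. As in [1], consider the Bloch Hamiltonians

$$
H_k(\alpha,\lambda)=\begin{pmatrix}\lambda C&D(\alpha)^*+\bar k\\ D(\alpha)+k&\lambda C\end{pmatrix},
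$$

$$
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
C=\begin{pmatrix}0&V(z)\\V(-z)&0\end{pmatrix}.
$$

Call $U,V$ *admissible* if they are smooth and have the translation, rotation and reflection symmetries assumed in [1]. The *standard* potentials are

$$
U(z)=\sum_{j=0}^2\omega^je^{\frac12(z\bar\omega^j-\bar z\omega^j)},\qquad V(z)=\sum_{j=0}^2e^{\frac12(z\bar\omega^j-\bar z\omega^j)}.
$$

Changing the twist angle moves $(\alpha,\lambda)$ along a ray $\lambda=\kappa\alpha$, where $\kappa=w_{AA}/w_{AB}$. The two Dirac points are exchanged by a symmetry, and we place one of them at $k=0$.

For real parameters, $\dim\ker H_0\ge2$ [2, Proposition 2]. When equality holds, the two central bands satisfy

$$E_{\pm1}(k)=\pm|v_F||k|+O(|k|^2).$$

The *Fermi velocity* $v_F$ is real and real analytic, and the leading terms are the eigenvalues of the compression of $H_k$ to $\ker H_0$ [1, §3]. Following [1], when $\dim\ker H_0=2$ we say that $(\alpha,\lambda)$ has a *simple Dirac cone* if $v_F\neq0$, and is *magic* if $v_F=0$.

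### Previous results

Bistritzer and MacDonald [3] found a magic angle numerically at $\kappa=1$, $\alpha\approx0.6$.

For $\lambda=0$, the magic parameters form a discrete set $\mathcal A$ and produce flat bands [4, 5]. Watson and Luskin [6] proved that a real one exists. Becker, Humbert and Zworski [7] proved that the first one is simple and lies in $(0.583,0.589)$.

For $\lambda\ne0$, the best existence results I know are those of Becker, Quinn, Tao, Watson and Yang.

* [1, Theorem 1]: there is a simple Dirac cone outside a locally finite union of points and analytic curves.
* [1, Theorem 2]: if $\alpha_0\in\mathcal A\cap\mathbb R$ is simple and $\partial_\alpha v_F(\alpha_0,0)\ne0$, then an analytic curve of magic parameters passes through $(\alpha_0,0)$ for $|\lambda|<\varepsilon$. The derivative hypothesis is checked numerically, and $\varepsilon$ is not specified.

More recently, Huang and Stubbs [8] constructed special potentials $V$ with flat bands for all $\lambda$. They also showed that for the standard $V$, flatness at a simple chiral magic angle is lost outside a discrete set of $\lambda$. The robustness of the first magic angle at realistic $\kappa$ is studied by physical and numerical arguments in [9].

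### New results

**Theorem 1.** Take the standard potentials. On the square $Q=[-\frac23,\frac23]^2$ we have $\dim\ker H_0=2$. Fix the sign of $v_F$ on $Q$ by $v_F(0,0)=1$.

1. We have $v_F>0$ on $[-\frac14,\frac14]^2$, and $v_F(\frac23,\lambda)<0$ for all $|\lambda|\le\frac23$.
2. **For every $\kappa\in[0,1]$ there is $\alpha\in(\frac14,\frac23)$ such that $(\alpha,\kappa\alpha)$ is magic.**
3. The function $v_F(\cdot,0)$ has exactly one zero $\alpha_1$ in $[0,\frac23]$, and $\partial_\alpha v_F(\alpha_1,0)<0$.
4. A continuous path of magic parameters in $\{0\le\lambda\le\alpha<\frac23\}$ joins $(\alpha_1,0)$ to the line $\lambda=\alpha$.

Thus at the first magic angle the local curve of [1, Theorem 2] exists unconditionally, and it continues all the way to $\kappa=1$. We do not prove that the magic angle in part 2 is unique when $\kappa>0$.

The next two theorems hold for all admissible potentials. The first sharpens [1, Theorem 1].

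**Theorem 2.** There is an entire function $F$ on $\mathbb C^2$, with $F(0,0)\neq0$, such that a real $(\alpha,\lambda)$ has a simple Dirac cone if and only if $F(\alpha,\lambda)\ne0$. On every line through the origin, at most $C_0(1+r)^3$ parameters of norm at most $r$ lack a simple Dirac cone. The constant $C_0$ depends only on $U,V$.

For $D(0)+k$ invertible, define the compact operator $T_k$ by

$$D(\alpha)+k=(D(0)+k)(I-\alpha T_k).$$

**Theorem 3.** Let $(\alpha_0,0)$ be magic. The order of vanishing of $v_F(\cdot,0)$ at $\alpha_0$ equals the algebraic multiplicity of $1/\alpha_0$ as an eigenvalue of $T_k$.

As in [6], we detect a sign change of $v_F$ with an approximate zero mode. The main new ingredient is a coercivity estimate valid on all of $Q$. It uses the splitting into positive and negative free energies familiar from min–max principles for Dirac operators [10]. The approximate zero mode has integer data, which are printed in full together with their residuals.

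## 2. The operator in Fourier space

Sections 2–5 concern the standard potentials. Put

$$\zeta=e^{i\pi/3},\qquad L_+=(1-\omega)\mathbb Z[\omega],\qquad L_-=1+L_+,\qquad L=L_+\cup L_-.$$

Then $L$ is a honeycomb lattice, with $p\sim q$ when $|p-q|=1$. Let $\epsilon_p=\pm1$ on $L_\pm$. Label each edge by

$$\nu_{pq}=\nu_{qp}=\epsilon_p(q-p)\in\{1,\omega,\bar\omega\}.$$

The Bloch space at the Dirac point is spanned by the plane waves $e^{\frac12(\bar zp-z\bar p)}$, with $p\in L_+$ in the first layer and $p\in L_-$ in the second. On these waves $2D_{\bar z}$ acts as $-ip$. So $H_0$ acts on $\ell^2(L;\mathbb C^2)$ by

$$
(H_0\Psi)_p=\sigma(-ip)\Psi_p+\sum_{q\sim p}\big(\lambda+\alpha\sigma(\nu_{pq})\big)\Psi_q,\qquad
\sigma(w)=\begin{pmatrix}0&\bar w\\w&0\end{pmatrix}.
$$

Its domain is given by $\sum|p|^2|\Psi_p|^2<\infty$.

Let $\theta_p=1$ on $L_+$ and $\theta_p=-i$ on $L_-$. Write $\Psi=(\theta u,\bar\theta v)$ and $\psi=(u,v)$. Then $H_0\Psi=(i\bar\theta(\mathcal L\psi)^{(2)},-i\theta(\mathcal L\psi)^{(1)})$, where

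$$
(\mathcal L\psi)_p=\begin{pmatrix}pu_p-\sum_{q\sim p}\big[\alpha(p-q)u_q+\lambda v_q\big]\\ \bar pv_p-\sum_{q\sim p}\big[\lambda u_q+\alpha(\bar p-\bar q)v_q\big]\end{pmatrix}.\tag{1}
$$

Call $\psi$ *symmetric* if

$$u_{\omega p}=u_p,\qquad v_{\omega p}=\omega v_p,\qquad \psi_{\bar p}=\overline{\psi_p}.$$

The corresponding rotation and reflection preserve $\ker\mathcal L$. So does the map $(u,v)\mapsto(\bar v,\bar u)$.

## 3. Coercivity

Let $X=\{p\in L:|p|>1\}$. Define weights $c_p$ for $p\neq0$, invariant under $p\mapsto\omega p$ and $p\mapsto\bar p$, by

| $p$ | $1$ | $1+\zeta$ | $2\zeta$ | $2+\zeta$ | $3$ | $3\zeta$ | $2+2\zeta$ |
|---|---|---|---|---|---|---|---|
| $c_p$ | 1/4 | 2/5 | 1/4 | 1/2 | 1/2 | 1/4 | 1 |

For the remaining sites put $c_p=\frac32$ if $13\le|p|^2<25$, $c_p=3$ if $25\le|p|^2<43$, and $c_p=\frac92$ if $|p|^2\ge43$. Note that $c_p\le|p|-2$ whenever $|p|^2\ge12$.

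Let $\Psi$ be in the domain, with $\Psi_0=0$. Split $\Psi_p=\Psi_p^++\Psi_p^-$ into eigenvectors of $\sigma(-ip)$ with eigenvalues $\pm|p|$. Set

$$
\mathfrak q(\Psi)=\operatorname{Re}\langle H_0\Psi,\Psi^+-\Psi^-\rangle=\langle H_0\Psi^+,\Psi^+\rangle-\langle H_0\Psi^-,\Psi^-\rangle .
$$

The first expression gives

$$\mathfrak q(\Psi)\le\sum_{p}|(\mathcal L\psi)_p|\,|\psi_p|.\tag{2}$$

**Lemma 4.** Let $(\alpha,\lambda)\in Q$.

(a) If $\Psi_0=0$ and $\Psi\ne0$, then $\mathfrak q(\Psi)>0$.

(b) If $\Psi$ is supported in $X$, then $\mathfrak q(\Psi)\ge\sum c_p|\Psi_p|^2$.

*Proof.* The form $\mathfrak q$ is affine in $(\alpha,\lambda)$, so it suffices to treat the corners of $Q$. There the hopping matrices are $\pm\frac23(1\pm\sigma(\nu_{pq}))$, with signs independent of the edge. We have $1\pm\sigma(\nu)\ge0$ and

$$\langle\sigma(\nu)\Psi^\pm_p,\Psi^\pm_p\rangle=\pm|p|^{-1}\operatorname{Im}(p\bar\nu)\,|\Psi_p^\pm|^2.$$

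Put $h_{pq}=h_{qp}=\operatorname{Im}(p\bar\nu_{pq})$ and $\xi_{pq}=1+h_{pq}/|p|\ge0$. Then $\sum_{q\sim p}\xi_{pq}=3$. The reflection $p\mapsto\bar p$ reverses the sign of $h$ and preserves $c_p$.

Apply the Cauchy–Schwarz inequality for $1\pm\sigma(\nu_{pq})$ on each edge. Each of the two terms $\pm\langle H_0\Psi^\pm,\Psi^\pm\rangle$ is then at least

$$
\mathcal E(x)=\sum_{p\neq0}|p|x_p^2-2\sum_{\{p,q\}}\beta_{pq}x_px_q,\qquad\beta_{pq}=\tfrac23\sqrt{\xi_{pq}\xi_{qp}}.
$$

Here $x_p=|\Psi^\pm_p|$ or $x_p=|\Psi^\pm_{\bar p}|$, according to the signs, and the second sum runs over the edges that avoid $0$.

Consider the nine-vertex tree in Table 1 and its two rotations by $\omega$. These three trees are disjoint. On every other edge with $\beta_{pq}\ne0$, use

$$2\beta_{pq}x_px_q\le\tfrac23(\xi_{pq}x_p^2+\xi_{qp}x_q^2).$$

The edge $\{1+\zeta,2\zeta\}$ and its rotations have $\beta=0$ and cost nothing. We obtain

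$$\mathcal E(x)\ge\sum d_px_p^2-2\sum_{\text{tree edges}}\beta_{pq}x_px_q,$$

where $d_p=|p|-\frac23\sum\xi_{pq}$, summed over the edges at $p$ just estimated. Off the trees, $d_p\ge|p|-2\ge c_p$.

On a tree, complete squares starting from the leaves. The pivots are

$$\pi_p=d_p-\sum_{q\text{ child of }p}\beta_{pq}^2/\pi_q.$$

For (b), delete the root $1$ and replace $d_p$ by $d_p-c_p$. Call the resulting pivots $\pi_p'$. In Table 1, $h$ and $\beta$ refer to the edge from $p$ to its parent.

**Table 1.**

| $p$ | parent | $h$ | $\beta^2\le$ | $d_p\ge$ | $\pi_p\ge$ | $\pi'_p\ge$ |
|---|---|---|---|---|---|---|
| $2+2\zeta$ | $2+\zeta$ | $\sqrt3$ | 1.104 | 2.464 | 2.46 | 1.46 |
| $2+\zeta$ | $1+\zeta$ | $\sqrt3/2$ | 0.885 | 2.633 | 2.18 | 1.37 |
| $1+\zeta$ | $1$ | $\sqrt3/2$ | 1.245 | 1.732 | 1.32 | 0.68 |
| $3\bar\zeta$ | $2\bar\zeta$ | $0$ | 0.445 | 1.666 | 1.66 | 1.41 |
| $2\bar\zeta$ | $1+\bar\zeta$ | $\sqrt3$ | 1.659 | 2 | 1.73 | 1.43 |
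| $3$ | $2+\bar\zeta$ | $3\sqrt3/2$ | 1.644 | 2.244 | 2.24 | 1.74 |
| $2+\bar\zeta$ | $1+\bar\zeta$ | $-\sqrt3/2$ | 0.150 | 2.415 | 1.68 | 0.97 |
| $1+\bar\zeta$ | $1$ | $-\sqrt3/2$ | 0.030 | 1.732 | 0.68 | 0.01 |
| $1$ | | | | 1 | 0.01 | |

All pivots are positive. Since $|\Psi_p|^2=|\Psi_p^+|^2+|\Psi_p^-|^2$, both claims follow. ∎

## 4. The Fermi velocity on $Q$

By Lemma 4(a) and (2), the map $\psi\mapsto\psi_0$ is injective on $\ker\mathcal L$. Since $\dim\ker H_0\ge2$, the dimension is exactly $2$ on $Q$.

Let $\psi=(u,v)$ be the unique zero mode with $\psi_0=(1,0)$. By uniqueness it is symmetric. The compression of $H_0$ to $L\setminus\{0\}$ is self-adjoint, injective and has compact resolvent, so it is invertible. Hence $\psi$ is real analytic in $(\alpha,\lambda)$ near $Q$.

Put $(f,g)=(\theta u,\bar\theta v)$. Rotation symmetry gives

$$\sum f_pg_p=\sum f_p\bar g_p=\sum g_p^2=0.$$

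So $(f,g)$ and $(\bar g,\bar f)$ form an orthogonal basis of $\ker H_0$. After normalization, the compression of $H_k$ has zero diagonal and off-diagonal entry $k\sum f_p^2/\|\psi\|^2$. Therefore

$$
v_F=\frac{B(u,u)}{\|\psi\|^2},\qquad B(u,u'):=\sum_{p\in L}\epsilon_pu_pu'_p.\tag{3}
$$

This is real by reflection symmetry.

Now let $|\alpha|,|\lambda|\le\frac14$. Since $(\frac83\alpha,\frac83\lambda)\in Q$ and $\mathfrak q$ is affine in the parameters, Lemma 4(a) gives $\mathfrak q(\Psi)\ge\frac58\|\Psi\|^2$ whenever $\Psi_0=0$.

Let $\psi'$ be $\psi$ with its value at $0$ replaced by zero. By (1), the restriction of $\mathcal L\psi'$ to $L\setminus\{0\}$ has norm $\sqrt{3(\alpha^2+\lambda^2)}\le\sqrt6/4$. By (2), $\|\psi'\|\le2\sqrt6/5<1$. Thus $B(u,u)\ge1-\|\psi'\|^2>0$. This proves the first half of Theorem 1(1).

## 5. The sign at $\alpha=2/3$

Fix $\alpha=\frac23$ and $\lambda=\frac23\tau$ with $|\tau|\le1$. Put $y=\tau^2$ and $s=1-y$. Define

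$$
\|x\|_*^2=\sum_{p\ne0}\frac{|x_p|^2}{c_p},\qquad S(x)=1.4\,|x_0|+\|x1_X\|_* .
$$

### 5.1. An error bound

**Lemma 5.** Let $\tilde\psi=(\tilde u,\tilde v)$ be symmetric and finitely supported, with value $(t,\tau t)$ at $p=1$ for some $t>0$. Put $R=\|\mathcal L\tilde\psi\|_*$. If

$$B(\tilde u,\tilde u)+2S(\tilde u)R+6R^2<0,\tag{4}$$

then $v_F(\frac23,\frac23\tau)<0$.

*Proof.* Let $\psi$ be the zero mode of Section 4. The second row of (1) at $p=0$ gives $v_1=\tau u_1$.

Suppose $u_1=0$. Then $\psi$ vanishes where $|p|=1$. Lemma 4(b) and (2), applied to $\psi1_X$, show that it also vanishes on $X$. The equation at $p=1$ then gives $u_0=0$, a contradiction. So we may multiply $\psi$ by a nonzero real number to arrange $u_1=t$. This does not change (3).

Put $e=\psi-\tilde\psi$ and $r=\mathcal L\tilde\psi$. Then $e$ vanishes where $|p|=1$, and $e_0=(\delta,0)$ with $\delta$ real. On $X$ we have $\mathcal L(e1_X)=-r$. Lemma 4(b), (2) and Cauchy–Schwarz give

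$$\sum_Xc_p|e_p|^2\le R_X^2,\qquad R_X:=\|r1_X\|_*,\qquad R^2=R_X^2+12|r_1|^2.$$

In particular, $\sum_X|e_p|^2\le4R^2$. The orbit of $1+\zeta$ has six points, so $|e_{1+\zeta}|^2\le\frac5{12}R_X^2$.

Write $e_{1+\zeta}=(\eta_1,\eta_2)$. The equation $\mathcal Le=-r$ at $p=1$ reads

$$
\tfrac32r_1=\big(\delta+2\operatorname{Re}(\tau\eta_2-\zeta\eta_1),\ \ \tau\delta+2\operatorname{Re}(\tau\eta_1-\bar\zeta\eta_2)\big).
$$

Take the scalar product with $(1,\tau)$:

$$(1+y)\delta=\tfrac32\,r_1\cdot(1,\tau)-2\operatorname{Re}\big[(y-\zeta)\eta_1+\tau\zeta\eta_2\big].$$

Since $|y-\zeta|^2+y=1+y^2\le(1+y)^2$, we get

$$|\delta|\le2|e_{1+\zeta}|+\tfrac32|r_1|\le\sqrt{\tfrac53+\tfrac3{16}}\;R\le1.4R.$$

Consequently,

$$
|B(u,u)-B(\tilde u,\tilde u)|\le2|\tilde u_0||\delta|+\delta^2+\sum_X\big(2|\tilde u_p||e_p|+|e_p|^2\big)\le2S(\tilde u)R+6R^2 .
$$

Now apply (3) and (4). ∎

### 5.2. The trial vector

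A pair of integers $(j,l)$ now denotes $j+l\zeta$, and a single integer $j$ denotes $(j,0)$. The rules of arithmetic are

$$
(j,l)(j',l')=(jj'-ll',\ jl'+lj'+ll'),\qquad\overline{(j,l)}=(j+l,-l),
$$

$$
|(j,l)|^2=j^2+jl+l^2,\qquad \operatorname{Re}(j,l)=j+l/2.
$$

The site $(j,l)$ lies in $L_+$ if $j-l\equiv0\pmod3$, and in $L_-$ if $j-l\equiv1\pmod 3$. The sites with $j,l\ge0$ represent all orbits under rotation and reflection. A nonzero orbit has three points if $jl=0$, and six otherwise.

Table 2 defines sequences $u^n,w^n$ for $n=0,1,2$. Extend them by

$$u_{\omega p}=u_p,\qquad w_{\omega p}=\bar\omega w_p,\qquad u_{\bar p}=\overline{u_p},\qquad w_{\bar p}=\overline{w_p},$$

and by zero on all other orbits. Set

$$
\tilde u=su^0+yu^1+4ys\,u^2,\qquad\tilde w=sw^0+yw^1+4ys\,w^2,\qquad\tilde\psi=(\tilde u,\tau\overline{\tilde w}).
$$

Then $\tilde\psi$ has the form required in Lemma 5, with $t=10000s+6000y$. The entries come from rounding approximate solutions at $y=0,\frac34,1$, but their origin plays no role in the proof.

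**Table 2.**

| $p$ | $u^0$ | $w^0$ | $u^1$ | $w^1$ | $u^2$ | $w^2$ |
|---|---|---|---|---|---|---|
| (0,0) | 14404 | 0 | 5057 | 0 | −296 | 0 |
| (1,0) | 10000 | 10000 | 6000 | 6000 | 0 | 0 |
| (1,1) | (1796,2391) | (6159,773) | (5350,−714) | (5350,−693) | (248,−256) | (−6,50) |
| (0,2) | −182 | (−526,526) | 4050 | (1993,−1993) | 15 | (−4,4) |
| (2,1) | (711,315) | (2763,−1344) | (3193,−976) | (3203,−963) | (96,−209) | (−14,71) |
| (3,0) | 287 | 388 | 1485 | 1486 | −145 | 14 |
| (0,3) | −49 | (−191,191) | 1456 | (1499,−1499) | −200 | (−40,40) |
| (2,2) | (43,154) | (657,−137) | (1202,−57) | (1171,−77) | (−39,−6) | (−43,70) |
| (1,3) | (−42,39) | (−7,119) | (724,−88) | (572,−487) | (−145,20) | (−67,54) |
| (4,0) | 47 | 111 | 525 | 525 | −81 | −31 |
| (3,2) | (17,14) | (128,−90) | (426,−157) | (427,−163) | (−40,7) | (−17,15) |
| (1,4) | (−7,5) | (−10,18) | (179,12) | (210,−146) | (−48,−7) | (−37,25) |
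| (4,1) | (6,3) | (17,−7) | (175,2) | (175,1) | (−37,−3) | (−20,1) |
| (0,5) | 0 | 0 | 70 | (60,−60) | −25 | (−16,16) |
| (3,3) | (0,3) | (20,−7) | (102,−3) | (101,−6) | (−17,1) | (−10,5) |
| (2,4) | 0 | 0 | (60,−11) | (53,−42) | (−20,4) | (−13,11) |
| (5,1) | 0 | 0 | (47,−7) | (47,−8) | (−13,2) | (−8,1) |
| (0,6) | 0 | 0 | 14 | (14,−14) | −6 | (−4,4) |
| (6,0) | 0 | 0 | 13 | 13 | −4 | −3 |
| (4,3) | 0 | 0 | (26,−10) | (26,−11) | (−6,2) | (−3,1) |
| (2,5) | 0 | 0 | (10,1) | (13,−7) | −4 | (−4,2) |
| (5,2) | 0 | 0 | 10 | 10 | −3 | −2 |
| (4,4) | 0 | 0 | 4 | 4 | −1 | −1 |

Write $B_{mn}=10^{-6}B(u^m,u^n)$. An orbit contributes its size times $\epsilon_p\operatorname{Re}(u_p^mu_p^n)$ to $B(u^m,u^n)$. Summing over Table 2 gives

$$
B_{00}<-68.5,\quad B_{01}<-21.23,\quad B_{11}<-6.5,\quad B_{02}<0.29,\quad B_{12}<0.99,\quad B_{22}<0.16.
$$

Since $y+s=1$ and $ys\le\frac14$,

$$
\begin{aligned}
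10^{-6}B(\tilde u,\tilde u)&=s^2B_{00}+y^2B_{11}+ys\,(2B_{01}+8sB_{02}+8yB_{12}+16ysB_{22})\\
&\le-68.5s^2-6.5y^2-33.9ys.
\end{aligned}\tag{5}
$$

The numbers $\|u^n1_X\|_*^2$ for $n=0,1,2$ are less than $2.10\cdot10^8$, $7.24\cdot10^8$ and $2.1\cdot10^6$. Hence $S(u^0),S(u^1)<34700$ and $S(u^2)<1900$, so

$$S(\tilde u)\le36600.\tag{6}$$

### 5.3. The residual

Define the real-linear operators

$$(\mathcal Kx)_p=3px_p-2\sum_{q\sim p}(p-q)x_q,\qquad(\mathcal Mx)_p=\sum_{q\sim p}\overline{x_q}.$$

By (1),

$$3\mathcal L\tilde\psi=\big(\mathcal K\tilde u-2y\mathcal M\tilde w,\ \ \tau\,\overline{\mathcal K\tilde w-2\mathcal M\tilde u}\big).$$

Put $b^n=\mathcal Kw^n-2\mathcal Mu^n$ and

$$
a^0=\mathcal Ku^0,\quad a^1=\mathcal Ku^1-2\mathcal Mw^1,\quad a^2=2\mathcal Ku^2+\mathcal M(w^1-w^0-3w^2),\quad a^3=\mathcal Mw^2 .
$$

Expanding gives

$$
\begin{aligned}
\mathcal K\tilde u-2y\mathcal M\tilde w&=sa^0+ya^1+2ys\big[a^2+(3s-y)a^3\big],\\
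\mathcal K\tilde w-2\mathcal M\tilde u&=sb^0+yb^1+4ys\,b^2 .
\end{aligned}\tag{7}
$$

Table 3 lists these sequences exactly. They vanish on all other nonzero orbits, and their moduli are constant on orbits. The column $\mu$ is the orbit size divided by $c_p$, so $\|x\|_*^2$ is the sum of $\mu|x_p|^2$ over the rows.

For example, at $p=(1,1)$,

$$a_p^1=(18192,11766)-2(857,2926)-2(8240,2956)=(-2,2).$$

**Table 3.**

| $p$ | $\mu$ | $a^0$ | $b^0$ | $a^1$ | $b^1$ | $a^2$ | $b^2$ | $a^3$ |
|---|---|---|---|---|---|---|---|---|
| (1,0) | 12 | 2 | −2 | 0 | 0 | 2 | 0 | 38 |
| (1,1) | 15 | 1 | (−4,5) | (−2,2) | 1 | (−2,3) | (0,−2) | (57,−75) |
| (0,2) | 12 | 0 | 4 | 0 | 0 | (0,−1) | 4 | (0,−96) |
| (2,1) | 12 | (−5,6) | (0,1) | (−4,3) | (1,2) | (0,4) | (−1,−1) | (85,−120) |
| (3,0) | 6 | −5 | −4 | −3 | 0 | −7 | 4 | 12 |
| (0,3) | 12 | (0,−5) | −3 | (0,−4) | −1 | (0,−1) | −2 | (0,−125) |
| (2,2) | 6 | (4,−2) | (0,2) | (4,2) | (2,−2) | (2,6) | −2 | (42,−140) |
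| (1,3) | 4 | 5 | (2,3) | (2,−6) | (−3,−2) | (3,5) | (−3,1) | (15,−135) |
| (4,0) | 2 | −4 | 0 | 2 | 2 | −3 | 2 | −25 |
| (3,2) | 4 | (−5,−2) | (−6,4) | (2,−1) | (1,−5) | (1,−3) | (−3,−3) | (3,−76) |
| (1,4) | 4 | (−3,−3) | (−2,4) | (5,−4) | (4,−2) | (9,5) | (3,−5) | (−15,−81) |
| (4,1) | 4 | (1,3) | (−7,8) | (−6,1) | −5 | (9,−11) | (−5,3) | (−40,−16) |
| (0,5) | 1 | (0,24) | 70 | (0,4) | −4 | (0,−14) | −4 | (0,−66) |
| (3,3) | 2 | (1,−8) | (1,6) | (5,−6) | (−1,1) | (14,−3) | (−1,6) | (−6,−27) |
| (2,4) | 2 | (20,−10) | (44,−60) | (0,−2) | (4,2) | (−7,10) | (0,−4) | (−19,−32) |
| (5,1) | 2 | (−12,−6) | (−52,20) | (4,7) | (5,−7) | (−9,5) | (5,−12) | (−24,−1) |
| (0,6) | 1 | 0 | 0 | (0,−8) | −8 | (0,−8) | 10 | (0,−16) |
| (6,0) | 1 | 0 | 0 | −4 | −2 | 23 | 6 | −15 |
| (4,3) | 2 | (0,−6) | (−46,20) | (0,6) | (3,−3) | (−4,−6) | (11,−12) | (−8,−5) |
| (2,5) | 2 | 0 | 0 | (1,−11) | (1,4) | (−15,19) | (0,−6) | (−2,−11) |
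| (5,2) | 2 | 0 | 0 | (−4,−6) | −8 | (15,9) | (6,4) | (−9,−2) |
| (4,4) | 4/3 | 0 | 0 | (−2,−6) | (−6,−2) | (5,6) | (−2,−4) | (−2,−1) |
| (1,6) | 4/3 | 0 | 0 | (−18,−62) | (−66,4) | (20,55) | 24 | (−2,−6) |
| (3,5) | 4/3 | 0 | 0 | (−32,−24) | (−48,8) | (31,17) | (16,−2) | (−3,−2) |
| (7,0) | 2/3 | 0 | 0 | −52 | −52 | 38 | 14 | −3 |
| (6,2) | 4/3 | 0 | 0 | −40 | −40 | 28 | 10 | −2 |
| (5,4) | 4/3 | 0 | 0 | −16 | −16 | 11 | 4 | −1 |
| $\Vert\cdot\Vert_*^2<$ | | 3300 | 19400 | 16400 | 13400 | 16000 | 3110 | 760000 |

By (7), $|\tau|\le1$ and the triangle inequality,

$$3R\le s\sqrt{22700}+y\sqrt{29800}+ys\Big(\sqrt{113760}+2|3s-y|\sqrt{760000}\Big).$$

Hence

$$R\le58+ys\,(113+582|3s-y|)\le523.$$

Together with (6), this gives

$$
2S(\tilde u)R+6R^2\le77000R\le10^6\big[4.5(y+s)^2+8.8ys+45ys|3s-y|\big].
$$

By (5), the left side of (4) is therefore at most $-10^6P$, where

$$P=(2y^2+16ys+64s^2)(y+s)-45ys|3s-y|.$$

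There are two cases:

$$
P=\begin{cases}y\,(2y^2-27ys+215s^2)+64s^3,&y\ge3s,\\ 2y^3+s\,(63y^2-55ys+64s^2),&y\le3s.\end{cases}
$$

Both quadratic forms are positive definite, so $P>0$. Lemma 5 gives $v_F(\frac23,\lambda)<0$ for all $|\lambda|\le\frac23$. This completes Theorem 1(1).

Part 2 follows from the intermediate value theorem, since $\dim\ker H_0=2$ throughout $Q$.

## 6. General potentials

### Proof of Theorem 2

Regularized determinants were used for related purposes in [1, 7]. Here we differentiate one in the quasimomentum.

For real $\alpha,\lambda,k$ write

$$H_k=H_0(0,0)+\alpha W_1+\lambda W_2+kW_3,$$

with $W_j$ bounded. Use this formula to extend $H_k$ to $(\alpha,\lambda,k)\in\mathbb C^3$. The operator $G=(H_0(0,0)+i)^{-1}$ lies in the Schatten class $\mathfrak S_3$, and so does $H_kG-I$. Thus

$$\Delta(\alpha,\lambda,k)=\det\nolimits_3(H_kG)$$

is entire, and $\log|\Delta|\le C_1(1+|\alpha|+|\lambda|+|k|)^3$ [11, Chapter 9]. Define $F=\partial_k^2\Delta|_{k=0}$.

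Fix real $(\alpha,\lambda)$. Let $\Pi$ be the orthogonal projection onto $\ker H_0$, of rank $n\ge2$. For small $k$, the operator $H_k+\Pi$ is invertible, and

$$H_kG=\big(I-\Pi(H_k+\Pi)^{-1}\big)\,(H_k+\Pi)G.$$

The regularized determinant is multiplicative up to an exponential factor. So, up to a nonvanishing holomorphic function of $k$, the function $\Delta$ equals

$$
\det\nolimits_{\ker H_0}\big(\Pi-\Pi(H_k+\Pi)^{-1}\Pi\big)=k^n\big(\det\nolimits_{\ker H_0}(\Pi W_3\Pi)+O(k)\big).
$$

If $n>2$, then $F=0$. If $n=2$, the last determinant is $-v_F^2$. Hence $F\ne0$ exactly when there is a simple Dirac cone. In particular $F(0,0)\ne0$.

Cauchy's estimate gives $\log|F|\le C_2(1+|\alpha|+|\lambda|)^3$. Jensen's formula on each line through the origin gives the count. ∎

### Proof of Theorem 3

We use two known facts.

* There is a discrete set $\mathcal A\subset\mathbb C$ such that $\operatorname{Spec}D(\alpha)=\mathbb C$ for $\alpha\in\mathcal A$, and $\operatorname{Spec}D(\alpha)=\operatorname{Spec}D(0)$ otherwise. Moreover, $\alpha\in\mathcal A$ if and only if $1/\alpha\in\operatorname{Spec}T_k$ ([5]; see also [12, §5]).
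* For real $\alpha\notin\mathcal A$ there is a simple Dirac cone at $(\alpha,0)$ [12, Appendix].

In particular, $\alpha_0\in\mathcal A$. The spectrum of $T_k$ is independent of $k$. By continuity of Riesz projections, so are the algebraic multiplicities.

The holomorphic family $D(\alpha)+k$ is Fredholm of index zero. Its kernel at $(\alpha_0,0)$ is one-dimensional, because $\dim\ker H_0=2$. Take a Schur complement near this point. Up to invertible holomorphic factors, the family becomes $I\oplus\Phi(\alpha,k)$ with $\Phi$ scalar and holomorphic.

By the first fact, the local zero set of $\Phi$ is $\{k=0\}\cup\{\alpha=\alpha_0\}$. Therefore

$$\Phi=k^j(\alpha-\alpha_0)^m\,\Phi_1,\qquad \Phi_1(\alpha_0,0)\ne0,\qquad j,m\ge1.$$

For real $\alpha$, the band $E_1(\alpha,0;k)$ is the least singular value of $D(\alpha)+k$. It is therefore locally bounded above and below by constant multiples of $|\Phi|$. The second fact forces $j=1$. Dividing by $|k|$ and letting $k\to0$ gives

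$$|v_F(\alpha,0)|\asymp|\alpha-\alpha_0|^m.$$

Now fix a small $k\ne0$. Up to invertible holomorphic factors, $I-\alpha T_k$ is also $I\oplus\Phi$. So $m$ is the multiplicity of $\alpha_0$ as a characteristic value of $I-\alpha T_k$. This is the algebraic multiplicity of the eigenvalue $1/\alpha_0$. ∎

## 7. End of the proof of Theorem 1

We return to the standard potentials.

**Lemma 6.** Counted with algebraic multiplicity, $T_k$ has at most one eigenvalue in $(\frac32,\infty)$.

*Proof.* Take $k=-i$, which shifts $L$ to $L'=L+1=\mathbb Z[\omega]\setminus L_+$. By the computation leading to (1), $T_{-i}$ is conjugate to

$$(Tx)_p=p^{-1}\sum_{q\sim p}(p-q)x_q,\qquad p\in L'.$$

Use the inner product $\sum|p|x_p\overline{x'_p}$. Since $T$ maps $\ell^2$ into this weighted space, its nonzero eigenvalues and their multiplicities are unchanged. With $\hat p=p/|p|$,

$$
\operatorname{Re}\langle Tx,x\rangle=\sum_{\{p,q\}}\operatorname{Re}(\gamma_{pq}x_q\bar x_p),\qquad\gamma_{pq}=\overline{\hat p}\,(p-q)-\hat q\,(\bar p-\bar q).
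$$

Here $|\gamma_{pq}|=|(p-q)^2-\hat p\hat q|\le2$.

The hexagon $|p|=1$ is joined to the rest of $L'$ only by the edges $\{p,2p\}$, on which $\gamma=0$. So the form splits into two parts.

On the hexagon it is the form of the Hermitian circulant $x_p\mapsto\bar\zeta x_{\zeta p}+\zeta x_{\bar\zeta p}$. Its eigenvalues are $2,1,1,-1,-1,-2$.

Outside the hexagon the form is at most $\sum|p||x_p|^2$, because $\frac12\sum_{q\sim p}|\gamma_{pq}|\le|p|$ at every site:

* If $|p|\ge3$, this follows from $|\gamma|\le2$.
* If $|p|=2$, one edge has $\gamma=0$.
* If $|p|=\sqrt7$, we may take $p=2+\zeta$ by symmetry. For $q=3+\zeta$, both arguments lie in $(0,\pi/6)$, so $|\gamma_{pq}|<1$. The half-sum is less than $\frac52<\sqrt7$.

Thus $\operatorname{Re}T\le I+\Pi_1$ for a rank-one orthogonal projection $\Pi_1$. The trace of $T$ on any two-dimensional invariant subspace therefore has real part at most $3$. Two eigenvalues above $\frac32$ would contradict this. ∎

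**Proof of part 3.** By part 1, $v_F(\cdot,0)$ has a zero in $(0,\frac23)$ and is nonzero at both endpoints. Every such zero lies in $\mathcal A$, so its reciprocal is an eigenvalue of $T_k$ above $\frac32$. By Lemma 6 the zero is unique and the eigenvalue is algebraically simple. By Theorem 3 the zero has order one. Since $v_F$ passes from positive to negative there, $\partial_\alpha v_F(\alpha_1,0)<0$.

**Proof of part 4.** Consider $v_F(\alpha,\kappa\alpha)$ on the rectangle $[\frac14,\frac23]\times[0,1]$. It is real analytic, positive on the side $\alpha=\frac14$, and negative on the side $\alpha=\frac23$. By the Leray–Schauder continuation principle, its zero set has a connected component meeting both $\kappa=0$ and $\kappa=1$.

This component is a compact connected semianalytic set, so it is path connected [13]. By part 3 it meets $\kappa=0$ only at $\alpha_1$. Its image under $(\alpha,\kappa)\mapsto(\alpha,\kappa\alpha)$ contains the required path. ∎
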